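\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathscr{L}_{\rm HS}}
\newcommand{\Ld}{L^2_\diamond(\partial\Omega)}

\begin{document}

\title[An elementary Hilbert--Schmidt bound for linearized EIT]{An elementary proof of the Hilbert--Schmidt bound for the linearized forward map of Electrical Impedance Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the Fr\'echet derivative, at a constant conductivity, of the Neumann-to-Dirichlet map of a bounded simply-connected planar domain. Bisch, Hirvensalo and Hyv\"onen showed that on $C^{1,\alpha}$ domains this derivative is bounded from square-integrable perturbations to Hilbert--Schmidt operators. Their theorem is deduced here from two short estimates. One comes from inserting a single test function in the weak form of the Neumann problem, and the other from Green's formula. The proof needs no conformal mapping, no boundary regularity theory, no explicit basis and no Schur test. It also applies to Lipschitz domains.
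\end{abstract}

\maketitle

{\narrower\noindent Keywords: electrical impedance tomography, Calder\'on problem, linearization, Hilbert--Schmidt operators, Green's formula, Lipschitz domains.\par}

\smallskip
{\narrower\noindent 2020 Mathematics Subject Classification: 35R30, 35J25, 47B10.\par}

\section{Introduction}

In {\em electrical impedance tomography} (EIT), currents are driven through the boundary of a body $\Omega$, and the resulting boundary voltages are used for imaging the coefficient $\gamma$ of the equation
\[
-\nabla\cdot(\gamma\nabla u)=0 \qquad \text{in } \Omega .
\]
The ideal data are encoded in the {\em Neumann-to-Dirichlet} (ND) map $\Lambda(\gamma)$; the surveys \cite{Borcea,Cheney,Uhlmann} give the background. Many reconstruction methods replace $\gamma\mapsto\Lambda(\gamma)$ by its derivative $F$ at $\gamma=1$ and then solve a regularized least squares problem. To analyze such a method independently of a discretization, one wants $F$ to act boundedly between Hilbert spaces.

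In two dimensions, this was achieved in stages. Garde and Hyv\"onen proved that $F\eta$ is a Hilbert--Schmidt operator if the perturbation $\eta$ is bounded \cite[Appendix~A]{GH22}, or if it belongs to certain infinite-dimensional subspaces of $L^2(\Omega)$ \cite{GH24}. Bisch, Hirvensalo and Hyv\"onen \cite{BHH} then showed that $F$ is bounded from all of $L^2(\Omega)$ to the Hilbert--Schmidt operators whenever $\Omega$ is a bounded simply-connected $C^{1,\alpha}$ domain. Their theorem has since been used in the stability analysis of \cite{GH26}.

The proof in \cite{BHH} starts from the unit disk, where $F$ is expanded in the Zernike and Fourier bases. The matrix elements are quotients of gamma functions, which are estimated by Gr\"onwall's inequality and fed into a Schur test. Recent work of Lionheart \cite{Lionheart} on the linearized Schr\"odinger problem shortens this part considerably. In the disk, the nonzero Fourier matrix elements of $F\eta$ are a constant multiple of the moments $\int \eta\, z^p\,\overline{z}^{\,q}\,\di V$ \cite[Section~4]{GH24}, and \cite[Propositions~4.1 and~5.1]{Lionheart} determine the norm of the moment map by a Schur test for the kernel $|1-z\overline{w}|^{-2}$. This is the shortest earlier route that we know of. Both arguments are tied to the disk, however. To reach other domains, they must be combined with the Riemann mapping theorem, the Kellogg--Warschawski theorem on the boundary regularity of conformal maps, and the transformation rules for Neumann data and Hilbert--Schmidt norms in \cite[Section~2]{GH24}.

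The proof given here dispenses with both the computation in the disk and the transfer to $\Omega$. Apart from the weak formulation of the Neumann problem, it uses only calculus and first facts about holomorphic functions. It does not recover the explicit constants that the earlier arguments give in the disk. On the other hand, it covers Lipschitz domains, for which the derivative of the Riemann map need not be bounded above or below.

The techniques have classical origins. Comparing a solution with a shifted copy of itself is Nirenberg's method of translations \cite{Nirenberg}, which Savar\'e \cite{Savare} adapted to variational problems on Lipschitz domains. The estimate it yields below is an averaged form of the Rellich inequality (cf.~\cite{JK}). Bounding the integral of a square by contour integration is the device of Fej\'er and Riesz \cite{FR}, familiar from their proof of Hilbert's inequality. We apply it on the diagonal of $\Omega\times\Omega$; for related restriction theorems in the polydisk, see \cite{DS,Rudin}.

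Section~\ref{sec:setting} defines $F$ and states the results. The two estimates are derived in Sections~\ref{sec:layer} and~\ref{sec:diagonal}, and Section~\ref{sec:proof} combines them to prove the main theorem. Section~\ref{sec:lipschitz}, which is not needed for the theorem of \cite{BHH}, treats Lipschitz boundaries.

\subsection{On the notation}
We identify $\R^2$ with $\C$ and write $\di V$ and $\di S$ for area and arc length. Function spaces are complex. The symbols $\langle\,\cdot\,,\,\cdot\,\rangle$ and $\|\cdot\|$ without subscripts refer to $L^2(\partial\Omega)$. For a Hilbert space $Y$ with an orthonormal basis $\{y_m\}$, the space $\HS(Y)$ of Hilbert--Schmidt operators is normed by $\|B\|_{\HS(Y)}^2=\sum_{m,n}|\langle By_m,y_n\rangle_Y|^2$. The letter $C$ stands for a positive constant that depends only on $\Omega$ and may change between occurrences.

\section{Problem setting and main results}
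\label{sec:setting}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $\Ld$ consist of the functions in $L^2(\partial\Omega)$ with zero mean. By the Lax--Milgram lemma, each current $f\in\Ld$ determines a unique potential $u_f\in H^1(\Omega)$ that has a mean-free trace and satisfies
\begin{equation}\label{eq:weak}
\int_\Omega\nabla u_f\cdot\overline{\nabla \phi}\,\di V=\langle f,\phi|_{\partial\Omega}\rangle\qquad\text{for all } \phi\in H^1(\Omega).
\end{equation}
The potential is harmonic in $\Omega$, depends linearly on $f$, is real if $f$ is real, and obeys
\begin{equation}\label{eq:energy}
\|\nabla u_f\|_{L^2(\Omega)}\le C\|f\|.
\end{equation}
For $\eta\in L^\infty(\Omega)$, the derivative of the ND map at the unit conductivity in the direction $\eta$ is the bounded operator $F\eta$ on $\Ld$ given by
\begin{equation}\label{eq:F}
\big\langle(F\eta)f,g\big\rangle=-\int_\Omega\eta\,\nabla u_f\cdot\overline{\nabla u_g}\,\di V,\qquad f,g\in\Ld .
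\end{equation}
As in \cite{BHH,GH24}, this identity serves as the definition of $F$, also for unbounded $\eta$. The convergence of the integral for $\eta\in L^2(\Omega)$ will be proved rather than assumed.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded simply-connected $C^1$ domain. For every $\eta\in L^2(\Omega)$, the identity \eqref{eq:F} defines a Hilbert--Schmidt operator $F\eta$ on $\Ld$, and
\begin{equation}\label{eq:main}
\|F\eta\|_{\HS(\Ld)}\le C\|\eta\|_{L^2(\Omega)}.
\end{equation}
\end{theorem}

As every $C^{1,\alpha}$ domain is a $C^1$ domain, this contains \cite[Theorem~2.1]{BHH}. The smoothness of the boundary is used only for pushing $\Omega$ into itself, and it can be relaxed further.

\begin{proposition}\label{prop:lipschitz}
The conclusion of Theorem~\ref{thm:main} holds for every bounded simply-connected Lipschitz domain $\Omega\subset\R^2$.
\end{proposition}

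The plan is as follows. By duality, \eqref{eq:main} amounts to an $L^2(\Omega)$ bound for the diagonal values $K(z,z)$ of a function $K(z,w)$ that is built from gradients of potentials in each variable. Lemma~\ref{lemma:diagonal} bounds the integral of $K(z,z)^2$ by $t^{-2}$ times the integral of $|K(z,w)|^2$, with both variables running over a boundary layer of width $t$. Lemma~\ref{lemma:layer} gains a factor $t$ in each variable, so the powers of $t$ cancel.

\section{Upper bound for the energy in a boundary layer}
\label{sec:layer}

Let $\Omega$ be as in Theorem~\ref{thm:main}, with exterior unit normal $\nu$. Approximating the continuous field $-2\nu$ uniformly, we fix a vector field $X\in C_c^\infty(\R^2;\R^2)$ such that $X\cdot\nu\le-1$ on $\partial\Omega$. Let $T_t$ be its flow, and define the shrunken domains and the boundary layers by
\[
\Omega_t=T_t(\Omega)\qquad\text{and}\qquad U_t=\Omega\setminus\Omega_t,\qquad 0\le t\le1 .
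\]
Each $T_t$ is a diffeomorphism of the plane, and both $DT_t$ and its inverse equal $I+O(t)$ uniformly. Since $\Omega$ is simply connected, each $\partial\Omega_t$ is a single closed curve. A trajectory can meet $\partial\Omega$ only by crossing it inwards, and so
\begin{equation}\label{eq:nested}
\overline{\Omega_s}\subset\Omega_r\qquad\text{for } 0\le r<s\le 1 .
\end{equation}
The domains $\Omega_t$ increase to $\Omega$ as $t\downarrow0$. By \eqref{eq:nested}, the map $(x,s)\mapsto T_s(x)$ sends $\partial\Omega\times(0,t)$ injectively into $U_t$. As $\partial_sT_s(x)=DT_s(x)X(x)$, its Jacobian is $|\det DT_s(x)|\,|X(x)\cdot\nu(x)|\ge 1/C$. A change of variables thus gives
\begin{equation}\label{eq:slices}
\int_0^t\!\int_{\partial\Omega_s}g\,\di S\,\di s\le C\int_0^t\!\int_{\partial\Omega}g\circ T_s\,\di S\,\di s\le C\int_{U_t}g\,\di V
\end{equation}
for all Borel functions $g\ge0$.

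\begin{lemma}\label{lemma:layer}
For all $f\in\Ld$ and $0<t\le1$,
\[
\int_{U_t}|\nabla u_f|^2\,\di V\le Ct\,\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Write $u=u_f$ and $v=u\circ T_t\in H^1(\Omega)$, and denote the left-hand side by $E$. The chain rule, a change of variables and \eqref{eq:energy} yield
\begin{equation}\label{eq:drop}
\|\nabla v\|_{L^2(\Omega)}^2\le(1+Ct)\int_{\Omega_t}|\nabla u|^2\,\di V\le\|\nabla u\|_{L^2(\Omega)}^2-E+Ct\,\|f\|^2 .
\end{equation}
Integration along the trajectories, the Cauchy--Schwarz inequality and \eqref{eq:slices} show that
\begin{equation}\label{eq:trace}
\int_{\partial\Omega}|\phi-\phi\circ T_t|^2\,\di S\le Ct\int_0^t\!\int_{\partial\Omega}|\nabla \phi|^2\circ T_s\,\di S\,\di s\le Ct\int_{U_t}|\nabla\phi|^2\,\di V
\end{equation}
for $\phi\in C^\infty(\overline\Omega)$. By density, the inequality between the outer terms holds for all $\phi\in H^1(\Omega)$, in particular for $\phi=u$. Testing \eqref{eq:weak} with $u-v$, we therefore get
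\[
\|\nabla u\|_{L^2(\Omega)}^2-\|\nabla v\|_{L^2(\Omega)}^2\le2\re\int_\Omega\nabla u\cdot\overline{\nabla(u-v)}\,\di V=2\re\big\langle f,(u-v)|_{\partial\Omega}\big\rangle\le C\|f\|\sqrt{tE}.
\]
Together with \eqref{eq:drop}, this gives $E\le Ct\|f\|^2+C\|f\|\sqrt{tE}\le Ct\|f\|^2+E/2$, and the claim follows.
\end{proof}

\section{Upper bound for integrals over the diagonal}
\label{sec:diagonal}

The second estimate concerns only holomorphic functions. It is the step that requires $\Omega$ to be simply connected.

\begin{lemma}\label{lemma:diagonal}
Let $H(z,w)=\sum_kp_k(z)\overline{q_k(w)}$ be a finite sum, with $p_k$ and $q_k$ holomorphic in $\Omega$, and assume that $H(z,z)\ge0$ for all $z\in\Omega$. Then, for $0<t\le1$,
\[
\int_{\Omega_t}H(z,z)\,\di V(z)\le\frac{C}{t^2}\int_{U_t}\int_{U_t}|H(z,w)|\,\di V(w)\,\di V(z).
\]
\end{lemma}

\begin{proof}
Let $0<r<t/2<s<t$ and pick $w_0\in\partial\Omega_r$. Let $Q_k$ be the primitive of $q_k$ in $\Omega$ that vanishes at $w_0$, and set $G(z,w)=\sum_kp_k(z)\overline{Q_k(w)}$. The $\overline z$-derivative of $G(z,z)$ is $H(z,z)$, so Green's formula gives
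\[
\int_{\Omega_t}H(z,z)\,\di V\le\int_{\Omega_s}H(z,z)\,\di V=\frac1{2\I}\oint_{\partial\Omega_s}G(z,z)\,\di z .
\]
Fix $z\in\partial\Omega_s\subset\Omega_r$. The holomorphic function $w\mapsto\overline{G(z,w)}$ vanishes at $w_0$ and has the derivative $\overline{H(z,w)}$. By the maximum modulus principle and integration from $w_0$ along the curve $\partial\Omega_r$,
\[
|G(z,z)|\le\max_{w\in\partial\Omega_r}|G(z,w)|\le\int_{\partial\Omega_r}|H(z,w)|\,\di S(w).
\]
Consequently,
\[
\int_{\Omega_t}H(z,z)\,\di V\le\frac12\int_{\partial\Omega_s}\int_{\partial\Omega_r}|H(z,w)|\,\di S(w)\,\di S(z).
\]
It remains to average over $r\in(0,t/2)$ and $s\in(t/2,t)$ and to apply \eqref{eq:slices} in each variable.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $\{f_m\}_{m\in\N}$ be any orthonormal basis of $\Ld$ consisting of real functions, and set $h_m=(\partial_1-\I\partial_2)u_{f_m}$. As the potentials $u_{f_m}$ are harmonic and real, the functions $h_m$ are holomorphic and $\nabla u_{f_m}\cdot\nabla u_{f_n}=\re(h_m\overline{h_n})$. Since $|(\partial_1-\I\partial_2)u_f|^2\le2|\nabla u_f|^2$, Lemma~\ref{lemma:layer} with $f=\sum_mc_mf_m$ shows that
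\begin{equation}\label{eq:bessel}
\int_{U_t}\Big|\sum_mc_mh_m\Big|^2\,\di V\le Ct\sum_m|c_m|^2
\end{equation}
for any finitely many $c_m\in\C$.

Assume first that $\eta$ is bounded and real. Then the matrix elements
\[
a_{m,n}=\big\langle(F\eta)f_m,f_n\big\rangle=-\int_\Omega\eta\,\re(h_m\overline{h_n})\,\di V
\]
are real and symmetric in $m$ and $n$. Fix $N\in\N$ and define
\[
A=\sum_{m,n=1}^Na_{m,n}^2\qquad\text{and}\qquad K(z,w)=\sum_{m,n=1}^Na_{m,n}\,h_m(z)\overline{h_n(w)} .
\]
By symmetry, $K(z,z)=\sum_{m,n=1}^N a_{m,n}\re\big(h_m(z)\overline{h_n(z)}\big)$ is real, so Lemma~\ref{lemma:diagonal} applies to $H=K^2$. Using \eqref{eq:bessel} first in $z$ and then in $w$, we obtain
\begin{align*}
\int_{\Omega_t}K(z,z)^2\,\di V&\le\frac C{t^2}\int_{U_t}\int_{U_t}|K(z,w)|^2\,\di V(z)\,\di V(w)\\
&\le\frac Ct\sum_{m=1}^N\int_{U_t}\Big|\sum_{n=1}^Na_{m,n}h_n(w)\Big|^2\,\di V(w)\le CA .
\end{align*}
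Letting $t\downarrow0$ replaces $\Omega_t$ by $\Omega$ on the left. Hence, by the Cauchy--Schwarz inequality,
\[
A=-\int_\Omega\eta(z)K(z,z)\,\di V\le C\|\eta\|_{L^2(\Omega)}\sqrt A ,
\]
that is, $\sqrt A\le C\|\eta\|_{L^2(\Omega)}$. The limit $N\to\infty$ proves \eqref{eq:main} for bounded real $\eta$. Splitting into real and imaginary parts extends it to all $\eta\in L^\infty(\Omega)$.

By density, $F$ has a unique bounded extension $L^2(\Omega)\to\HS(\Ld)$. To see that the extension is still given by \eqref{eq:F}, let $f\in\Ld$ and $\eta_k=\min\{|\nabla u_f|^2,k\}$. Then
\[
\|\eta_k\|_{L^2(\Omega)}^2\le\int_\Omega\eta_k|\nabla u_f|^2\,\di V=\big|\big\langle(F\eta_k)f,f\big\rangle\big|\le C\|\eta_k\|_{L^2(\Omega)}\|f\|^2 ,
\]
and so $|\nabla u_f|\in L^4(\Omega)$ by monotone convergence as $k\to\infty$. Thus both sides of \eqref{eq:F} are well-defined continuous functionals of $\eta\in L^2(\Omega)$. They agree on $L^\infty(\Omega)$ and hence everywhere. \qed

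\section{Generalization for Lipschitz domains}
\label{sec:lipschitz}

Green's formula, the trace theorem and the density of $C^\infty(\overline\Omega)$ in $H^1(\Omega)$ hold on Lipschitz domains, and the change of variables behind \eqref{eq:slices} is valid for injective Lipschitz maps; see, e.g., \cite{EG}. Only the existence of $X$ and the inclusion \eqref{eq:nested} need a new justification.

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
Cover $\partial\Omega$ by finitely many open rectangles, in the $j$th of which $\Omega$ is the region above a Lipschitz graph with respect to a unit vector $e_j$. For some $c>0$, we have $e_j\cdot\nu\le-c$ almost everywhere on the $j$th graph. If $\{\chi_j\}$ is a smooth partition of unity on $\partial\Omega$ subordinate to this cover, then $X=c^{-1}\sum_j\chi_je_j$ satisfies $X\cdot\nu\le-1$ almost everywhere on $\partial\Omega$.

Near a given boundary point, write $\Omega=\{\rho>0\}$, where $\rho(x)=x_2-\varphi(x_1)$ in suitable coordinates and $\varphi$ is Lipschitz. The gradient $\nabla\rho(x)=-(1+\varphi'(x_1)^2)^{1/2}\,\nu(x_1,\varphi(x_1))$ is bounded and $X$ is continuous. Hence, in a small disk around the point, $X(y)\cdot\nabla\rho(x)\ge1/2$ for all $y$ and almost all $x$. Mollifying in $x$ and then setting $y=x$ shows that, in a smaller disk, the mollifications of $\rho$ increase along the trajectories at a rate of at least $1/2$. The same then holds for their uniform limit $\rho$. Thus trajectories meet $\partial\Omega$ only by crossing it inwards, which gives \eqref{eq:nested}. The rest of Sections~\ref{sec:layer}--\ref{sec:proof} applies without change.
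\end{proof}

\end{document}
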